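\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Stabilization of Point Schemes on Quantum Projectivizations}
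\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B=T(\E)/\I$ be a bimodule algebra over a quasi-projective scheme. Nyman
represented the functor $\Gamma_n$ of truncated $\B$-point modules for each
finite $n$. We treat $n=\infty$. If $\B$ is noetherian over an algebraically
closed field, we prove that three conditions are equivalent: $\Gamma_\infty$ is
a scheme of finite type, the system $\{\Gamma_n\}$ is eventually constant, and
the left point modules satisfy a cohomological vanishing condition. We prove the
corresponding theorem for all bounded Hilbert functions, and we show that over a
Jacobson base it is enough to check the condition on closed fibres. The strong
noetherian property is not assumed.

The condition holds for every noetherian algebra over $\Fp$, and for every
noetherian Cohen--Macaulay Artin--Schelter Gorenstein algebra generated in degree
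one. We deduce that the stabilization question of Artin, Tate and Van den Bergh
has a positive answer over an algebraically closed field exactly when that field
is algebraic over a finite field.
\end{abstract}

\maketitle

\section{Introduction}

Geometric methods apply to a non-commutative graded ring once its point modules
are known to form a scheme. Truncated point modules always do. The point modules
themselves are described by an inverse limit of schemes, which can be very large
even when the ring is noetherian. In this paper we determine when the limit is
reached at a finite stage.

\subsection{Stabilization in the absolute case}

Let $k$ be an algebraically closed field and let $A$ be a connected graded
$k$-algebra, finitely generated in degree one. Artin, Tate and Van den Bergh
constructed the projective scheme $\Gamma_n$ of truncated point modules of length
$n+1$. They asked whether $\{\Gamma_n\}$ is eventually constant when $A$ is
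noetherian \cite[Question 3.16]{ATV}.

The best general positive result is due to Artin and Zhang
\cite[Theorem E4.3, Corollary E4.5]{AZ2}. It covers all Hilbert functions, but it
requires $A$ to be \emph{strongly} noetherian: $A\otimes_k C$ must be noetherian
for every commutative noetherian $k$-algebra $C$. Without this hypothesis the
answer can be negative, by examples of Rogalski \cite{R1} and of Keeler, Rogalski
and Stafford \cite{KRS}. The hypothesis is hard to verify. Whether it holds for
all noetherian Artin--Schelter regular algebras is listed as an open question in
\cite{R2}.

For algebras which are merely noetherian, Rogalski and Stafford proved a
pointwise form of stabilization \cite[Corollary 2.7]{RS}, and Nevins and Sierra
studied the limit as an fpqc space \cite{NS}. A necessary condition for
stabilization on both sides appears in \cite[Proposition 10.2]{KRS}: the shift of
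point modules must be an automorphism. For particular classes of algebras, see
\cite{ATV,SV,Mi}.

\subsection{Bimodule algebras and their point functors}

Let $S$ be an affine noetherian scheme, $X$ a quasi-projective $S$-scheme, $\E$ a
coherent $\OO_X$-bimodule, and $\B=T(\E)/\I$, where $\I$ is a graded ideal with
$\I_0=0$. A superscript $U$ denotes base change to an $S$-scheme $U$.

\begin{defn}
Let $\F$ be a coherent sheaf on $X$, let $h:\NN\to\NN$, and let
$0\le n\le\infty$. For a noetherian $S$-scheme $U$, let $\Gamma_n(\F,h)(U)$ be
the set of graded quotients $\M$ of $(\F\otimes\B)^U$ such that $\M_i=0$ for
$i>n$, while for $i\le n$ the sheaf $\M_i$ has support finite over $U$ and is
flat of rank $h(i)$ over $U$. We put $\Gamma_n=\Gamma_n(\OO_X,1)$.
\end{defn}

Truncation identifies $\Gamma_\infty(\F,h)$ with $\varprojlim\Gamma_n(\F,h)$. A
sheaf which is finite and flat of rank one over $U$ is an invertible sheaf on the
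graph of a map $U\to X$, and any two generators of it differ by a unit on $U$.
Hence $\Gamma_n$ is the functor studied by Nyman, and $\Gamma_\infty$ is the
functor of point modules.

Nyman's main theorem \cite[Theorem 7.1]{N1} states that, for $1\le n<\infty$,
\begin{equation}\label{eqn.nyman}
\Gamma_n\cong \PP_{X^2}(\E)^{\otimes n}\times_{\PP_{X^2}(\E^{\otimes n})}
\PP_{X^2}(\E^{\otimes n}/\I_n),
\end{equation}
where the first factor is mapped in by the bimodule Segre embedding. Sufficient
conditions for stabilization, which apply to quantum ruled surfaces, are given in
\cite{N2}. Non-commutative $\PP^1$-bundles are treated in \cite{V2}. Chan and
Nyman \cite[Section 17]{CN} carried the Artin--Zhang argument, which rests on the
strong noetherian property, over to bimodule algebras on projective schemes.

\subsection{Stabilization in the relative case}

Suppose first that $S=\Spec k$. We call $\B$ \textbf{noetherian} if $\F\otimes\B$
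and $\B\otimes\F$ are noetherian graded modules for all coherent $\F$. On either
side, let $\pi$ be the quotient functor from graded modules to graded modules
modulo torsion, and let $\omega$ be its right adjoint.

\begin{defn}
A finitely generated graded module $M$ is \textbf{$d$-small} if its components
have finite length and $\dim M_i\le d$ for $i\gg0$. It is \textbf{small} if it is
$d$-small for some $d$. A small module $M$ is
\begin{itemize}
\item \textbf{tame} if $M\to\omega\pi M$ is an isomorphism in large degree and
$i\mapsto\dim(\omega\pi M)_i$ is periodic on $\ZZ$;
\item \textbf{acyclic} if $M\to\omega\pi M$ is an isomorphism in large degree and
$\mathrm{R}^1\omega(\pi M)=0$.
\end{itemize}
\end{defn}

Thus a point module is tame when its saturation has dimension one in every
degree. In the absolute case, $M$ is acyclic when $H^1_{\mathfrak m}(M)$ is right
bounded and $H^2_{\mathfrak m}(M)=0$.

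\begin{thmA}
Let $S=\Spec k$, let $\B$ be noetherian, and let $d\ge1$. The following are
equivalent.
\begin{enumerate}
\item The system $\{\Gamma_n(\F,h)\}$ is eventually constant for every $\F$ and
every $h$ such that $h(i)\le d$ for $i\gg0$.
\item For all such $\F$ and $h$, the functor $\Gamma_\infty(\F,h)$ is represented
by a $k$-scheme of finite type.
\item Every $d$-small left module is tame.
\item Every $d$-small left module is acyclic.
\end{enumerate}
When $d=1$, it is equivalent to require (1) or (2) only for
$(\F,h)=(\OO_X,1)$, or to require (3) or (4) only for left point modules.
\end{thmA}

When these conditions hold, the pullback \eqref{eqn.nyman} represents the functor
of untruncated point modules for all large $n$. When they fail for $d=1$, no
scheme of finite type represents it.

Now let $S$ be arbitrary. For $s\in S$, let $\bar s$ be the spectrum of an
algebraic closure of the residue field $\kappa(s)$.

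\begin{thmB}
Suppose $S$ is Jacobson or $X$ is projective over $S$, and let $d\ge 1$. Suppose
that, for every closed point $s\in S$, the algebra $\B^{\bar s}$ is noetherian and
either
\begin{enumerate}
\item[(a)] $\kappa(s)$ is algebraic over a finite field, or
\item[(b)] every $d$-small left $\B^{\bar s}$-module is acyclic.
\end{enumerate}
If $h(i)\le d$ for $i\gg0$, then $\{\Gamma_n(\F,h)\}$ is eventually constant for
every $\F$. Hence $\Gamma_\infty(\F,h)$ is represented by a quasi-projective
$S$-scheme, which is projective if $X$ is.
\end{thmB}

Condition (a) is automatic if $S$ is of finite type over $\ZZ$ or $\Fp$. We
assume neither that $\B$ is flat over $S$ nor that its other fibres are
noetherian. In the absolute case we obtain the following.

\begin{thmC}
Let $k$ be algebraically closed, and consider noetherian connected graded
$k$-algebras generated in degree one.
\begin{enumerate}
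\item The system $\{\Gamma_n\}$ is eventually constant for all such algebras if
and only if $k=\Fp$ for some prime $p$.
\item If such an algebra is Artin--Schelter Gorenstein and Cohen--Macaulay, then
$\{\Gamma_n(\F,h)\}$ is eventually constant for every bounded $h$. In particular,
its point modules are parameterized by a projective scheme.
\end{enumerate}
\end{thmC}

The ``only if'' part of (1) is an application of the construction in \cite{KRS}.
Our methods say nothing about unbounded $h$, where the results of \cite{AZ2,CN}
are not superseded. They also give no numerical bound for the stage at which the
system becomes constant.

\subsection{Organization of the paper}

Section \ref{sec.ext} describes how a truncated module can be prolonged in either
direction. In Section \ref{sec.finite} we represent $\Gamma_n(\F,h)$ for finite
$n$, and show that a failure of stabilization is witnessed by a single module
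which is infinite in the negative direction. Section \ref{sec.small} gives two
criteria for tameness. Theorems B, A and C are proved in Sections
\ref{sec.infinite}, \ref{sec.converse} and \ref{sec.absolute}, respectively.

\subsection{Advice to the reader}

The main idea is already visible when $X=S=\Spec k$ and $h=1$. Read backwards, a
long truncated right point module is the beginning of a left point module. If
arbitrarily long ones can be prolonged in two ways, then some left point module
can be prolonged in two ways into degree $-1$, so it is not tame. Over $\Fp$,
every point module of a noetherian algebra is eventually periodic, and this
forces tameness. Corollary \ref{cor.points} and Proposition
\ref{prop.finitefield} contain this argument and may be read first.

\subsection{Notation and conventions}

The letter $k$ always denotes an algebraically closed field. Modules are graded,
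and are right modules unless we say otherwise. Interchanging the factors of $X^2$
turns left modules into right modules, so each statement below has a left-hand
version. A module is \emph{finitely generated} if it is a quotient of a finite
sum of shifts of modules $\F\otimes\B$ with $\F$ coherent. It is \emph{torsion}
if it is a union of right bounded submodules. Over a field, $\dim$ denotes the
dimension of the space of sections of a sheaf of finite length, and
$h_M(i)=\dim M_i$. We renumber degrees without comment when regarding a module as
a point of some $\Gamma_n(\F,h)$.

As in \cite{V1}, a coherent bimodule is a coherent sheaf on $X^2=X\times_SX$
whose support is finite over both factors. Tensor products with such bimodules
are associative and right exact, preserve coherence, and commute with direct sums
and base change \cite[Section 2]{V1}, \cite[Chapter 3]{N1}. In \cite{N1} the
support need only be affine over the factors. This is no more general when $X$ is
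projective. Nor is it when $\B$ is noetherian: then both direct images of $\B_1$
are coherent, so its support is finite, and one may take $\E=\B_1$. We assume $X$
quasi-projective, which \cite{N1} does not, so that Quot schemes of points on $X$
are schemes of finite type.

\section{Prolongation of Truncated Modules}\label{sec.ext}

In this section $\B$ is arbitrary, and everything applies equally to $\B^U$. We
construct the two universal prolongations of a module and show that they are dual
to each other.

\subsection{Universal prolongations}

A module $M$ consists of quasi-coherent sheaves $M_i$ and maps
$M_i\otimes\E\to M_{i+1}$ for which all induced maps $M_i\otimes\I_j\to M_{i+j}$
vanish. We say $M$ is a module \emph{on} an interval $J\subset\ZZ$ if it vanishes
outside $J$. For any $M$, we write $M_J$ for the subquotient formed by the
components with index in $J$.

If $\G$ is a coherent bimodule, $-\otimes\G$ preserves colimits of quasi-coherent
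sheaves, so it has a right adjoint $[\G,-]$. Multiplication induces the maps in
the following definitions:
\begin{align*}
R_i(M)&=\operatorname{coker}\Big(\bigoplus_{j\ge1}M_{i-j}\otimes\I_j\to
M_{i-1}\otimes\E\Big),\\
L_i(M)&=\ker\Big([\E,M_{i+1}]\to\prod_{j\ge1}[\I_j,M_{i+j}]\Big).
\end{align*}
The functor $R_i$ depends only on $M_{<i}$, is right exact, and commutes with
base change. The functor $L_i$ depends only on $M_{>i}$ and is left exact.
Prolonging $M_{<i}$ by a sheaf $F$ in degree $i$ amounts to giving a map
$R_i(M)\to F$. Prolonging $M_{>i}$ by $F$ amounts to giving a map $F\to L_i(M)$.
In particular there are natural maps
$$
\rho_i:R_i(M)\to M_i,\qquad \lambda_i:M_i\to L_i(M).
$$
The map $\rho_i$ is surjective exactly when $M_{i-1}\otimes\E\to M_i$ is. All
$\lambda_i$ are injective exactly when $M$ is torsion-free. If $M$ is finitely
generated, then $\rho_i$ is surjective for $i\gg0$, so
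\begin{equation}\label{eqn.dichotomy}
\text{either $M_i=0$ for all $i\gg0$, or $M_i\neq0$ for all $i\gg0$.}
\end{equation}

Let $M$ be a module on $[a,b]$. Adjoining $R_{b+1},R_{b+2},\dots$ in turn gives a
module $M^+$ on $[a,\infty)$ in which $\rho_i$ is an isomorphism for $i>b$.
Adjoining $L_{a-1},L_{a-2},\dots$ gives a module $M^-$ on $(-\infty,b]$ in which
$\lambda_i$ is an isomorphism for $i<a$. In forming $M^-$ we allow $b=\infty$.

\begin{lemma}\label{lem.universal}
Let $M$ be a module on $[a,b]$.
\begin{enumerate}
\item If $H$ is a module on $[a,\infty)$, each map $f:M\to H_{[a,b]}$ extends
uniquely to $M^+\to H$. The extension is surjective if $f$ is surjective and
$\rho_i(H)$ is surjective for $i>b$.
\item If $H$ is a module on $(-\infty,b]$, each map $f:H_{[a,b]}\to M$ extends
uniquely to $H\to M^-$. The extension is injective if $f$ is injective and
$\lambda_i(H)$ is injective for $i<a$.
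\end{enumerate}
\end{lemma}

\begin{proof}
In (2), let $i<a$ and suppose $f$ has been defined in degrees $>i$. A map $f_i$
extends it exactly when $\lambda_i(M^-)f_i=L_i(f)\lambda_i(H)$. Since
$\lambda_i(M^-)$ is invertible, there is exactly one solution. It is injective if
$\lambda_i(H)$ and $L_i(f)$ are. For (1), use the equation
$f_i\,\rho_i(M^+)=\rho_i(H)R_i(f)$ in the same way.
\end{proof}

\subsection{Duality}

Let $U=\Spec C$ be noetherian. We regard a coherent sheaf $F$ on $U\times X$ with
support finite over $U$ as a finite $C$-module. Then $F\otimes\G$ and
$\G\otimes F$ are sheaves of the same kind. If $F$ is flat over $C$, the module
$F^*=\Hom_C(F,C)$ is again a sheaf on the support of $F$. For any quasi-coherent
$F'$, adjunction and the projection formula give
\begin{equation}\label{eqn.pairing}
\Hom(F'\otimes\G,F)=
\Hom_C\big(H^0(\pr_1^*F'\otimes\G\otimes\pr_2^*F^*),C\big).
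\end{equation}
If $F'$ is also finite and flat over $C$, the right side equals
$\Hom(\G\otimes F^*,F'^*)$. This transposition is natural in $\G$ and respects
composition; on local sections it is the rule $(g\phi)(x)=\phi(xg)$.

A \emph{family} over $U$ is a $\B^U$-module whose components are finite and flat
over $U$. By the above, a family $\M$ has a dual family $\M^*$ of left modules,
with $(\M^*)_i=(\M_{-i})^*$. Its formation commutes with base change. For
truncated point modules in the absolute case this is the familiar left-right
symmetry of $\Gamma_n$; compare \cite[Section 3]{ATV} and
\cite[Section 10]{KRS}.

When $C$ is a field, \eqref{eqn.pairing} shows that
$[\G,F]=(\G\otimes F^*)^*$. Thus, for a module $M$ with components of finite
length,
\begin{equation}\label{eqn.dual}
L_i(M)^*=R_{-i}(M^*),\qquad \lambda_i(M)^*=\rho_{-i}(M^*),\qquad
(M^-)^*=(M^*)^+,
\end{equation}
the last when $M$ is a module on a finite interval.

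\begin{lemma}\label{lem.semicont}
Let $\M$ be a family on a finite interval over a noetherian scheme $U$. Then
$\dim((\M_u)^+)_i$ and $\dim((\M_u)^-)_i$ are the fibre dimensions at $u\in U$ of
the coherent $\OO_U$-modules $(\M^+)_i$ and $((\M^*)^+)_{-i}$. In particular they
are upper semicontinuous in $u$.
\end{lemma}

\begin{proof}
Both $(-)^+$ and $(-)^*$ commute with base change. Now apply \eqref{eqn.dual}.
\end{proof}

\section{The Representation of $\Gamma_n(\F,h)$ for Finite $n$}\label{sec.finite}

We continue to allow arbitrary $\B$. We fix $\F$ and $h$, and abbreviate
$\Gamma_n(\F,h)$ to $Q_n$.

\begin{proposition}\label{prop.finite}
For $n<\infty$, the functor $Q_n$ is represented by a quasi-projective
$S$-scheme, which is projective if $X$ is. The truncation maps are projective.
Suppose that, for all $n\gg0$, every geometric point $M$ of $Q_{n-1}$ satisfies
$\dim R_n(M)\le h(n)$. Then $\{Q_n\}$ is eventually constant.
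\end{proposition}

\begin{proof}
The functor $Q_0$ is the Quot scheme of length $h(0)$ quotients of $\F$. It is
quasi-projective, and projective if $X$ is \cite{Gr}. Suppose $Q_{n-1}$ is
represented, with universal family $\M$. Then $Q_n$ is the functor over $Q_{n-1}$
of flat rank $h(n)$ quotients of $R_n(\M)$. The scheme-theoretic support $Z$ of
$R_n(\M)$ is finite over $Q_{n-1}$. Consider the Grassmannian of rank $h(n)$
quotients of the direct image of $R_n(\M)$ on $Q_{n-1}$. In it, $Q_n$ is the
closed subscheme on which the kernel is stable under $\OO_Z$. This proves the
first two assertions.

Under the last hypothesis, the direct image is locally generated by $h(n)$
elements for $n\gg0$. The Grassmannian is then a closed subscheme of $Q_{n-1}$.
A descending chain of closed subschemes of a noetherian scheme is eventually
constant.
\end{proof}

\begin{lemma}\label{lem.lift}
Suppose $S$ is Jacobson or $X$ is projective over $S$.
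\begin{enumerate}
\item Let $V_n\subset Q_n$ be nonempty closed sets such that $V_{n+1}$ maps into
$V_n$. Then, for some closed point $s\in S$, there is an element of
$Q_\infty(\bar s)$ whose truncations lie in the $V_n$.
\item If $S=\Spec k$, then for every $m$ there is an $n\ge m$ such that $Q_n(k)$
and $Q_\infty(k)$ have the same image in $Q_m(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The images of the $V_n$ in $Q_m$ are closed and decreasing, so for $n\gg0$ they
equal a fixed nonempty set $V_m'$. The maps $V'_{m+1}\to V'_m$ are closed and
surjective. Hence each closed point of $V'_m$ belongs to a compatible sequence of
closed points $v_n\in V_n'$. By the hypothesis on $S$ or $X$, these lie over a
closed point $s$. Their residue fields form a tower of finite extensions of
$\kappa(s)$, which embeds in an algebraic closure. This proves (1), and the case
$V_n=Q_n$ proves (2).
\end{proof}

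\begin{proposition}\label{prop.ray}
Suppose $h$ agrees in large degree with a periodic function $g:\ZZ\to\NN$, and
$\{Q_n\}$ is not eventually constant. Then there are an algebraically closed
field $K$ over $S$, an integer $b$, and a $\B^K$-module $W$ on $(-\infty,b]$ such
that every $\rho_i(W)$ is surjective and
\begin{equation}\label{eqn.ray}
\dim W_i=g(i)\quad(i<b),\qquad \dim W_b=g(b)+1.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop.finite}, for infinitely many $n$ there is a geometric
point $M$ of $Q_{n-1}$ with $\dim R_n(M)>g(n)$. We may assume these $n$ are all
congruent to a fixed $b$ modulo a period of $g$. Prolong each such $M$ by a
quotient of $R_n(M)$ of dimension $g(n)+1$.

For $t\ge1$, let $T_t$ be the functor of families on $[b-t,b]$ which are
generated in degree $b-t$, have the ranks \eqref{eqn.ray}, and are equipped with
a basis of each component over the parameter scheme. Put $e=g(b-t)$, and let $h'$
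list these ranks. Then $T_t$ is the bundle of bases of the higher components over
the open subscheme of $\Gamma_t(\OO_X^e,h')$ on which the $e$ given sections form
a basis of the lowest component. So $T_t$ is a noetherian scheme. It is nonempty,
as one sees by taking the top $t+1$ components of a prolonged $M$ with $n$ large.

Forgetting the lowest component defines morphisms $T_{t+1}\to T_t$. In the
constructible topology these are continuous maps of nonempty compact Hausdorff
spaces, so there is a compatible sequence of points. Let $K$ be an algebraic
closure of the union of their residue fields. The resulting compatible $K$-points
define $W$.
\end{proof}

For point modules this already gives a criterion, with no noetherian hypothesis.

\begin{corollary}\label{cor.points}
The system $\{\Gamma_n\}$ is eventually constant if and only if
$\dim L_{-1}(N)\le1$ for every left point module $N$ over every geometric fibre
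of $\B$.
\end{corollary}

\begin{proof}
A nonzero map to a sheaf of length one is surjective, so duality interchanges
left and right truncated point modules. If the system is not eventually constant,
take $W$ as in Proposition \ref{prop.ray}, shifted so that $b=1$. Then
$N=(W_{\le0})^*$ is a left point module, and $L_{-1}(N)$ contains $W_1^*$, which
has dimension two.

Conversely, suppose $\dim L_{-1}(N)\ge2$. For every $n$, the module
$M=(N_{[0,n]})^*$ is a geometric point of $\Gamma_n$, and $R_1(M)$ has a quotient
$F$ of length two. The fibre of $\Gamma_{n+1}\to\Gamma_n$ over $M$ contains
$\PP(F)$, which is a pair of points, a double point, or a line. So no truncation
map is an isomorphism.
\end{proof}

\section{Small Modules over Noetherian Algebras}\label{sec.small}

Throughout this section $S=\Spec k$ and $\B$ is noetherian. Our goal is to show
that a small module is tame if $k=\Fp$ (Proposition \ref{prop.finitefield}) or if
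it is acyclic (Proposition \ref{prop.acyclic}).

\subsection{Consequences of the noetherian hypothesis}

\begin{lemma}\label{lem.noeth}
\begin{enumerate}
\item There is an $r\ge1$ such that, for all $M$ and $i$, $R_i(M)$ depends only
on $M_{[i-r,i-1]}$ and $L_i(M)$ depends only on $M_{[i+1,i+r]}$.
\item Let $U$ be an affine $k$-scheme of finite type and let $M$ be a finitely
generated $\B^U$-module. Then $M$ is noetherian. For $i\gg0$, $\rho_i(M)$ is an
isomorphism and $\lambda_i(M)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\E\otimes\B\to\B$ is $\I/\E\I$. Its direct image under $\pr_2$ is
a submodule of $\pr_{2*}\E\otimes\B$, hence is finitely generated. Since
$\pr_{2*}$ is exact and faithful on coherent bimodules, there is an $r$ such that
$\I_j=\E\I_{j-1}+\I_{j-1}\E$ for $j>r$. The terms with $j>r$ in the definitions
of $R_i$ and $L_i$ are therefore redundant. This proves (1).

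By the Hilbert basis theorem for $k$-linear categories \cite[Theorem B5.2]{AZ2},
a noetherian object stays noetherian after tensoring with a finitely generated
commutative $k$-algebra. So $M$ is noetherian. Write $M=P/K$, with $P$ a finite
sum of shifts of modules $\F\otimes\B^U$. For $i\gg0$, the map $\rho_i(P)$ is an
isomorphism and $\rho_i(K)$ is surjective. As $R_i$ is right exact, $\rho_i(M)$
is an isomorphism. Finally, $\bigoplus_i\ker\lambda_i(M)$ is a finitely generated
submodule on which $\E$ acts as zero, so it is bounded.
\end{proof}

We fix $r$ as in (1), valid on both sides. If $M$ is finitely generated, then
\begin{equation}\label{eqn.window}
M_{\ge j}=(M_{[j,j+r]})^+\qquad\text{for }j\gg0.
\end{equation}
A sheaf of length at most $d$ is a quotient of $\OO_X^d$. So if $M$ is $d$-small
and $j\gg0$, a choice of surjection $\OO_X^d\to M_j$ makes $M_{[j,j+n]}$ a point
of $\Gamma_n(\OO_X^d,g)$, where $g(i)=h_M(j+i)$. We make such choices without
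comment.

\begin{lemma}\label{lem.saturated}
The map $P\to\omega\pi P$ is an isomorphism if and only if every $\lambda_i(P)$
is an isomorphism. Consequently, $M\to\omega\pi M$ is an isomorphism in large
degree if and only if there is an $m$ such that $\lambda_i(M)$ is an isomorphism
for $i\ge m$. In that case $\omega\pi M=(M_{\ge m})^-$.
\end{lemma}

\begin{proof}
By \cite[Chapter III]{Ga}, $P=\omega\pi P$ if and only if $P$ is torsion-free and
every inclusion $P\subset H$ with $H/P$ torsion splits.

Suppose every $\lambda_i(P)$ is an isomorphism. Then $P$ is torsion-free, and
Lemma \ref{lem.universal} gives $\Hom(H,P)=\Hom(H_{\ge n},P)$ for all $H$ and
$n$. So an inclusion $P\subset H$ with $H/P$ right bounded has a unique
retraction. By uniqueness, these retractions glue when $H/P$ is torsion.

Conversely, suppose $P=\omega\pi P$. Then $P$ embeds in the torsion-free module
$(P_{>i})^-$ with right bounded cokernel. The embedding splits, so it is an
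isomorphism, and hence so is $\lambda_i(P)$. The remaining assertions follow
because $\pi M=\pi((M_{\ge m})^-)$.
\end{proof}

In the absolute case the next lemma is due to Piontkovski
\cite[Theorem 3.1]{Pi}.

\begin{lemma}\label{lem.periodic}
If $M$ is small, then $h_M$ agrees in large degree with a periodic function
$p_M:\ZZ\to\NN$.
\end{lemma}

\begin{proof}
Let $M$ be $d$-small. By the pigeonhole principle there is a function
$g:\NN\to\{0,\dots,d\}$ such that, for each $n$, infinitely many $j\ge 0$ satisfy
$$
h_M(j+i)=g(i)\qquad(0\le i\le n).
$$
Choose $n$ by applying Lemma \ref{lem.lift}(2) to $(\OO_X^d,g)$ with $m=r$, and
let $j$ be a large solution. Then $M_{[j,j+r]}$ is the truncation of a module
$M'$ which is generated in degree $j$ and has $h_{M'}(j+i)=g(i)$ for all $i\ge0$.
By \eqref{eqn.window} and Lemma \ref{lem.universal}, there is a surjection
$M_{\ge j}\to M'$. Its kernel is finitely generated.

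If the kernel were nonzero in all large degrees, we would have
$\liminf h_M>\min g$. This is impossible, since $h_M$ takes each value of $g$
infinitely often. By \eqref{eqn.dichotomy}, $h_M(j+i)=g(i)$ for $i\gg0$. Applying
this to two different values of $j$ proves the lemma.
\end{proof}

\subsection{Tameness over $\Fp$}

The counting argument which opens the next proof is a standard source of
periodicity over finite fields; compare \cite[Theorem 3.1]{Pi}. We combine it
with the noetherian property on the opposite side.

\begin{proposition}\label{prop.finitefield}
If $k=\Fp$, then every small module is tame.
\end{proposition}

\begin{proof}
Let $M$ be $d$-small and let $m$ be large. The data $X$, $\E$,
$\I_1,\dots,\I_r$ and $M_{[m,m+r]}$ are defined over a finite field $k_0$. Hence
so is $\B$, and so is $M_{\ge m}$ by \eqref{eqn.window}. The modules
$M_{[j,j+r]}$ with $j\ge m$ are therefore given by $k_0$-points of finitely many
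$k_0$-schemes $\Gamma_r(\OO_X^d,g)$ of finite type. Two of them, say for $j=a$
and $j=a+\ell$ with $\ell>0$, must be isomorphic up to shift. By
\eqref{eqn.window}, so are $M_{\ge a}$ and $M_{\ge a+\ell}$.

Repeating the sheaves $M_a,\dots,M_{a+\ell-1}$ and their multiplication maps in
both directions, we obtain a module $P$ which is invariant under shift by $\ell$
and has $P_{\ge a}\cong M_{\ge a}$. The relations hold in $P$ because each finite
stretch of $P$ is isomorphic to a stretch of $M$.

By Lemma \ref{lem.noeth} and periodicity, every $\lambda_i(P)$ is injective. By
\eqref{eqn.dual}, the left module $(P^*)_{\ge0}$ is generated in degree zero.
Since $\B$ is left noetherian, $\rho_i(P^*)$ is an isomorphism for $i\gg0$, and
hence for all $i$ by periodicity. Thus every $\lambda_i(P)$ is an isomorphism. By
Lemma \ref{lem.saturated}, $P=\omega\pi M$, so $M$ is tame.
\end{proof}

\subsection{Acyclic modules are tame}

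\begin{proposition}\label{prop.acyclic}
Every acyclic small module is tame.
\end{proposition}

\begin{proof}
Let $M$ be $d$-small and acyclic. After a shift, we may assume that, for all
$i\ge0$, the maps $\rho_i(M)$ and $\lambda_i(M)$ are isomorphisms and
$h_M(i)=p(i)$, where $p$ has period $\ell$. Fix $i<0$ and put
$t=\dim(\omega\pi M)_i$. We must show that $t=p(i)$.

\emph{Step 1: construction of a family.} Let $y_j$ be the point of
$\Gamma_r(\OO_X^d,p)$ given by $M_{[j\ell,j\ell+r]}$. The closure of
$\{y_j\mid j\ge j_0\}$ is independent of $j_0$ once $j_0$ is large. After a
further shift by a multiple of $\ell$, we may assume it is the same set $Y$ for
all $j_0\ge0$. Give $Y$ its reduced structure, let $\M$ be the universal family
on $[0,r]$ over $Y$, and let $(C,\mathfrak n)$ be the local ring of $Y$ at $y_0$.

For $e\ge0$, the sheaf $(\M^+)_e$ has fibre dimension $p(e)$ at every $y_j$. The
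sheaf $\mathcal N=((\M^*)^+)_{-i}$ has fibre dimension $t$ at $y_0$, and fibre
dimension $h_M(j\ell+i)=p(i)$ at every $y_j$ with $j\ell+i\ge0$. Such points are
dense in $Y$. Hence $(\M^+)_e$ and $\mathcal N$ have ranks $p(e)$ and $p(i)$ at
every generic point of $Y$. As $C$ is reduced, each $(\M^+)_e$ is free at $y_0$.
To finish, it suffices to show that $\mathcal N$ is free at $y_0$ as well. From
now on we localize at $y_0$.

\emph{Step 2: $\mathcal N$ is free.} Let $V$ be a $C$-module of finite length,
with $k$-linear dual $V^*$, and regard $H=\M^+\otimes_CV$ as a $\B$-module. By
Step 1, $H$ has a filtration with $\dim V$ factors, each isomorphic to
$M_{\ge0}$. Since $\mathrm R^1\omega(\pi M)=0$, induction on $\dim V$ gives
$$
\dim(\omega\pi H)_i=t\dim V.
$$
The same filtration and the left exactness of $L_e$ show that $\lambda_e(H)$ is
an isomorphism for $e\ge0$. By Lemmas \ref{lem.noeth} and \ref{lem.saturated},
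$(\omega\pi H)_i=((H_{[0,r]})^-)_i$. Now
$(H_{[0,r]})^*=\M^*\otimes_CV^*$, and $(-)^+$ commutes with $-\otimes_CV^*$
because it is right exact. By \eqref{eqn.dual}, the dual of $(\omega\pi H)_i$ is
therefore $\mathcal N\otimes_CV^*$.

Taking $V^*=C/\mathfrak n^q$, we find that
$\dim\mathcal N/\mathfrak n^q\mathcal N=t\dim C/\mathfrak n^q$ for all $q$. So a
surjection $C^t\to\mathcal N$ is an isomorphism modulo every power of
$\mathfrak n$. By Krull's intersection theorem it is an isomorphism.
\end{proof}

\section{The Representation of $\Gamma_\infty(\F,h)$}\label{sec.infinite}

We return to a general base $S$. The purpose of this section is to prove the
following result.

\begin{theorem}\label{theorem.stable}
Suppose $S$ is Jacobson or $X$ is projective over $S$. Suppose that, for every
closed point $s\in S$, the algebra $\B^{\bar s}$ is noetherian and its $d$-small
left modules are tame. If $h(i)\le d$ for $i\gg0$, then $\{\Gamma_n(\F,h)\}$ is
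eventually constant.
\end{theorem}

The module furnished by Proposition \ref{prop.ray} lives over a field on which we
have no hypothesis. We first transfer to that field the part of tameness which we
need.

\begin{lemma}\label{lem.bound}
Retain the hypotheses of Theorem \ref{theorem.stable}. Let $K$ be an
algebraically closed field over $S$ and let $N$ be a $d$-small left
$\B^K$-module. Then $h_N$ agrees in large degree with a periodic function $p$. If
$H$ is a torsion-free left module which agrees with $N$ in large degree, then
$\dim H_i\le p(i)$ for all $i\in\ZZ$.
\end{lemma}

\begin{proof}
Replacing $N$ by a shifted tail, we may assume it is a $K$-point of the left-hand
version of $\Gamma_\infty(\OO_X^d,h_N)$. Apply Lemma \ref{lem.lift}(1) to the
closures of the points defined by its truncations. We obtain a closed point
$s\in S$ and a $d$-small left $\B^{\bar s}$-module $N'$ with $h_{N'}=h_N$, each
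truncation of which is a specialization of the corresponding truncation of $N$.
Let $p=p_{N'}$, and let $r$ be the integer of Lemma \ref{lem.noeth} for
$\B^{\bar s}$.

Let $m$ be large. Since $N'$ is tame, $(N'_{[m,m+r]})^-$ has Hilbert function $p$
in degrees $\le m+r$. By Lemma \ref{lem.semicont}, the Hilbert function of
$(N_{[m,m+r]})^-$ is at most $p$. By Lemma \ref{lem.universal}, $H_{\le m+r}$
embeds in $(N_{[m,m+r]})^-$. As $m$ is arbitrarily large, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem.stable}]
Suppose the system is not eventually constant. Then all its terms are nonempty.
By Lemma \ref{lem.lift}(1), $h$ is the Hilbert function of a small module over
some $\B^{\bar s}$ with $s$ closed. By Lemma \ref{lem.periodic}, $h$ agrees in
large degree with a periodic function $g\le d$.

Take $K$, $b$ and $W$ as in Proposition \ref{prop.ray}, and put $N=W^*$. This is
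a torsion-free left module with
$$
h_N(-b)=g(b)+1,\qquad h_N(i)=g(-i)\quad(i>-b).
$$
Among its finitely generated submodules, choose $N'$ with $\liminf h_{N'}$ as
large as possible. Let $p$ be the periodic function attached to $N'$ by Lemma
\ref{lem.bound}.

Suppose $N'\subset H\subset N$ with $H$ finitely generated. By
\eqref{eqn.dichotomy} applied to $H/N'$, and by the choice of $N'$, the modules
$H$ and $N'$ agree in large degree. So $h_H\le p$. Since $N$ is the directed
union of such $H$, we have $h_N\le p$. In large degree we also have
$p=h_{N'}\le h_N$. Therefore $p(i)=g(-i)$ for $i\gg0$, and hence for all $i$ by
periodicity. This gives the contradiction
$$
g(b)+1=h_N(-b)\le p(-b)=g(b).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem B]
By the left-hand versions of Propositions \ref{prop.finitefield} and
\ref{prop.acyclic}, Theorem \ref{theorem.stable} applies. Thus
$\Gamma_\infty(\F,h)=\Gamma_n(\F,h)$ for $n\gg0$, and the last assertion follows
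from Proposition \ref{prop.finite}.
\end{proof}

\section{Necessity of the Conditions}\label{sec.converse}

In this section $S=\Spec k$ and $\B$ is noetherian. We show that representability
forces both tameness and acyclicity, and then deduce Theorem A.

\begin{proposition}\label{prop.converse}
Let $N$ be a $d$-small left module, and put $g(i)=p_N(-i)$. If
$\Gamma_\infty(\OO_X^d,g)$ is represented by a $k$-scheme of finite type, then
$N$ is tame and acyclic.
\end{proposition}

\begin{proof}
Let $\ell$ be a period of $g$, and write $D=\OO_X^d\otimes\B$.

\emph{Step 1: a uniform bound.} Cover the representing scheme by finitely many
affine open sets. On each, apply Lemma \ref{lem.noeth}(2) to the universal
quotient and to its kernel. The kernel commutes with base change because the
quotient is flat. We obtain an integer $c\ge r$ such that, for every $k$-point
\begin{equation}\label{eqn.ses}
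0\to K\to D\to W\to0
\end{equation}
of $\Gamma_\infty(\OO_X^d,g)$, the maps $\rho_i(W)$ and $\rho_i(K)$ are
isomorphisms for all $i>c$.

\emph{Step 2: $N$ is tame.} Choose $a$ such that $h_N(i)=p_N(i)$ and
$\lambda_i(N)$ is injective for all $i\ge a$. Choose $n$ by applying Lemma
\ref{lem.lift}(2) to $(\OO_X^d,g)$ with $m=c$. Let $j\ge a+n$ be a multiple of
$\ell$.

The module $(N_{[j-n,j]})^*$ is generated in degree $-j$, so it gives a point of
$\Gamma_n(\OO_X^d,g)$. Hence $(N_{[j-c,j]})^*$ is the truncation of a point $W$
of $\Gamma_\infty(\OO_X^d,g)$. By Step 1, $W=((N_{[j-c,j]})^*)^+$. Dualizing, we
see that $(N_{[j-c,j]})^-$ has Hilbert function $p_N$ in degrees $\le j$.

By Lemma \ref{lem.universal}, $N_{[a,j]}$ embeds in $(N_{[j-c,j]})^-$. Comparing
dimensions, the two agree in degrees $a,\dots,j$. Since $c\ge r$, it follows that
$\lambda_i(N)$ is an isomorphism for $a\le i<j-c$. As $j$ is arbitrarily large,
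this holds for all $i\ge a$. Moreover, $P=\omega\pi N=(N_{\ge a})^-$ agrees with
$(N_{[j-c,j]})^-$ in degrees $\le j$. So $h_P=p_N$, and $N$ is tame.

\emph{Step 3: for every left module $H\supset P$ and every $i$, the map
$L_i(H)\to L_i(H/P)$ is surjective.} Choose a multiple $j$ of $\ell$ with
$t=j-i>c$, and let $J=[i+1,j]$. The functor $L_i$ depends only on the degrees in
$J$. So it suffices to prove that $L_i(H)\to L_i(H/P_J)$ is surjective for every
module $H$ on $J$ which contains $P_J$.

Suppose first that the components of $H$ have finite length. Renumber the degrees
of dual modules so that $-j$ becomes $0$. Then $W=(P_{\le j})^*$ fits into a
sequence \eqref{eqn.ses}, and there is an exact sequence
$$
0\to (H/P_J)^*\to H^*\to W_{<t}\to0.
$$
The map $\OO_X^d\to W_0$ lifts to $(H^*)_0$, since these sheaves have finite
length. The resulting map $D_{<t}\to H^*$ exhibits $H^*$ as the pushout of
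$D_{<t}\leftarrow K_{<t}\to(H/P_J)^*$. The functor $R_t$ preserves pushouts. By
Step 1, $R_t(K)\to R_t(D)$ is the inclusion $K_t\subset D_t$. A pushout of a
monomorphism is a monomorphism, so $R_t((H/P_J)^*)\to R_t(H^*)$ is injective. By
\eqref{eqn.dual}, this is the assertion.

Next suppose that the components of $H$ are coherent. By the Artin--Rees lemma,
$H_j$ has a quotient $F$ of finite length into which $P_j$ injects. Regard $F$ as
a module on $[j,j]$, and put $\overline H=(F^-)_J$. Its components have finite
length, and Lemma \ref{lem.universal} gives a map $H\to\overline H$ which is
injective on $P_J$. Hence $H$ is the fibre product of $\overline H$ and $H/P_J$
over $\overline H/P_J$. The functor $L_i$ preserves fibre products, so
$L_i(H)\to L_i(H/P_J)$ is a pullback of the surjection
$L_i(\overline H)\to L_i(\overline H/P_J)$. It is therefore surjective.

In general, let $F'$ be a coherent subsheaf of $L_i(H/P_J)$. The image of
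$\E\otimes F'$ generates a submodule $H'/P_J$ of $H/P_J$ with coherent
components, and $F'\subset L_i(H'/P_J)$. By the previous case, $F'$ lies in the
image of $L_i(H)$. Since $L_i(H/P_J)$ is the union of its coherent subsheaves,
Step 3 is complete.

\emph{Step 4: $N$ is acyclic.} Let $I$ be an injective hull of $P$. It is
torsion-free and injective, so $I=\omega\pi I$ and $\pi I$ is injective
\cite[Chapter III]{Ga}. By Lemma \ref{lem.saturated}, all $\lambda_i(P)$ and
$\lambda_i(I)$ are isomorphisms. By Step 3, the sequence
$$
0\to L_i(P)\to L_i(I)\to L_i(I/P)\to0
$$
is exact, so all $\lambda_i(I/P)$ are isomorphisms. Hence
$I/P=\omega\pi(I/P)$, and $\omega\pi I\to\omega\pi(I/P)$ is surjective. Its
cokernel is $\mathrm R^1\omega(\pi P)=\mathrm R^1\omega(\pi N)$, which therefore
vanishes.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{prop.finite} gives (1)$\Rightarrow$(2), Proposition
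\ref{prop.converse} gives (2)$\Rightarrow$(4), Proposition \ref{prop.acyclic}
gives (4)$\Rightarrow$(3), and Theorem \ref{theorem.stable} gives
(3)$\Rightarrow$(1).

Tameness and acyclicity depend only on a tail of the module, up to shift. By
\eqref{eqn.dichotomy}, a $1$-small module has a tail which is either zero or a
shifted point module. The first case is trivial, and in the second Proposition
\ref{prop.converse} uses only $\Gamma_\infty(\OO_X,1)$. This proves the last
assertion.
\end{proof}

\section{Applications in the Absolute Case}\label{sec.absolute}

We now take $X=S=\Spec k$, so that $\B=A$ is a connected graded algebra generated
in degree one, and we prove Theorem C.

\subsection{The dependence on the ground field}

\begin{proof}[Proof of Theorem C(1)]
If $k=\Fp$, Theorem B applies. Suppose $k$ is not algebraic over a finite field.

We use the following result of Keeler, Rogalski and Stafford. Let $\sigma$ be an
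automorphism of an integral projective surface $Y$, and let $\mathcal L$ be very
ample and $\sigma$-ample. Let $c\in Y$ have a critically dense orbit, meaning
that the orbit is infinite and each of its infinite subsets is dense. Then the
na\"{\i}ve blowup algebra $R(Y,c,\mathcal L,\sigma)$ is noetherian. After
$\mathcal L$ is replaced by a large power, it is generated in degree one, and its
point modules are not parameterized by a scheme locally of finite type
\cite[Theorem 1.1 and Section 4]{KRS}. It remains to find such data over $k$.

Choose an elliptic curve $E$ with $\operatorname{End}E=\ZZ$. In characteristic
zero we take it over $\overline{\mathbb Q}$, and in characteristic $p$ we take
$j(E)\notin\Fp$. Over an algebraically closed field which is not algebraic over a
finite field, an elliptic curve has infinite rank \cite[Theorem 10.1]{FJ}. So we
may choose $\ZZ$-linearly independent points $x,y\in E(k)$, defined over
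$\overline{\mathbb Q}$ in characteristic zero. Let $Y=E\times E$, let $\sigma$ be
translation by $(x,y)$, and let $c=0$. As $\sigma$ acts trivially on numerical
classes, every ample sheaf is $\sigma$-ample \cite[Theorem 1.7]{AV}.

If the orbit of $c$ were not critically dense, some irreducible curve $Z\subset Y$
would contain infinitely many multiples of $(x,y)$. A curve in $Y$ with
infinitely many points in a finitely generated subgroup is a translate of an
elliptic curve. In characteristic zero our subgroup is defined over a number
field, and this follows from Faltings' theorem \cite{Fa}. In characteristic $p$
it follows from \cite[Theorem 1.1]{Hr}, since $Y$ receives no nonzero
homomorphism from an abelian variety defined over $\Fp$.

So some elliptic curve $E'\subset Y$ through $0$ contains a nonzero multiple of
$(x,y)$. Because $\operatorname{End}E=\ZZ$, the curve $E'$ is killed by a map
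$(u,v)\mapsto\alpha u+\beta v$ with $(\alpha,\beta)\in\ZZ^2$ nonzero. This
contradicts the independence of $x$ and $y$.
\end{proof}

\subsection{Cohen--Macaulay algebras}

A noetherian connected graded algebra $A$ is \emph{Artin--Schelter Gorenstein} of
dimension $n$ if, on both sides, it has injective dimension $n$ and
$\Ext^i_A(k,A)$ is zero for $i\neq n$ and one-dimensional for $i=n$. It is
\emph{Cohen--Macaulay} if it has finite Gelfand--Kirillov dimension and
$$
\min\{i\mid\Ext^i_A(N,A)\ne0\}=\operatorname{GKdim}A-\operatorname{GKdim}N
$$
for all nonzero finitely generated modules $N$. Taking $N=k$ shows that
$\operatorname{GKdim}A=n$.

\begin{proof}[Proof of Theorem C(2)]
Let $N$ be a small left module and let $\mathfrak m=A_{>0}$. By
\cite[Proposition 7.2]{AZ1}, the kernel and cokernel of $N\to\omega\pi N$ are
$H^0_{\mathfrak m}(N)$ and $H^1_{\mathfrak m}(N)$, and
$\mathrm R^1\omega(\pi N)=H^2_{\mathfrak m}(N)$. By local duality
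\cite[Corollary 4.14, Theorem 4.18]{Ye}, the graded dual of
$H^i_{\mathfrak m}(N)$ is isomorphic, as a graded vector space, to a shift of
$\Ext^{n-i}_A(N,A)$.

These Ext modules are finitely generated, so each $H^i_{\mathfrak m}(N)$ is right
bounded. Since $\operatorname{GKdim}N\le1$, the Cohen--Macaulay property gives
$\Ext^{n-2}_A(N,A)=0$, so $H^2_{\mathfrak m}(N)=0$. Thus $N$ is acyclic, and
Theorem B applies for every $d$.
\end{proof}

\end{document}
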